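\documentclass[12pt]{amsart}

\usepackage{fullpage, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Tay}{\operatorname{Tay}}

\title{Renormalization schemes which respect diffeomorphisms of quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, to all loop orders, the subtraction schemes in which the amplitudes of massive scalar field theories are invariant under field diffeomorphisms. They are minimal subtraction and an explicit family of deformations of it with at most three parameters. Kinematic schemes are never invariant, and they fail already at one loop for a single free field.
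\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the results}
Kreimer and Yeats \cite{KY}, continuing \cite{KV}, substitute
\begin{equation}\label{eq F}
F(\phi)=\phi+a_1\phi^2+a_2\phi^3+\cdots
\end{equation}
into the action of a free massive scalar field and ask whether the resulting theory is still free. They prove that its on-shell tree amplitudes vanish. They then argue that its loop amplitudes reduce to tadpoles once the graphs are summed and propagators are cancelled against vertices \cite[Theorem 4.7]{KY}. Their conclusion is that diffeomorphism invariance holds if and only if the renormalization scheme is kinematic.

A scheme, however, subtracts from each graph before the sum is taken, and subtraction need not commute with the cancellation of propagators. We find all the schemes in which invariance survives. We allow any number of scalar fields and arbitrary local interactions. By a scheme we mean a linear rule which reads the counterterm of a graph off its regularized value (Definition~\ref{def scheme}). This covers minimal subtraction, MOM, BPHZ and their hybrids.

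Here is the answer, in dimension $4-2\eps$. Fix $c\in\C$ and put $z=1/\eps+c$. Write the value of an $\ell$-loop graph, with its subdivergences removed, as $\sum_{k=1}^{\ell}Q_kz^k+O(1)$. \emph{A scheme is invariant if and only if, for some $c$, its counterterms are}
\begin{equation}\label{eq answer}
-\sum_{k=1}^{\ell}Q_k\left(z^k-\rho_\ell\rho_{\ell-1}\cdots\rho_{\ell-k+1}\right),
\end{equation}
\emph{where $(\rho_\ell)$ belongs to one of the two explicit families of Proposition~\ref{prop list}.} This is Theorem~\ref{thm main}. Minimal subtraction is the case $c=0$, $\rho=0$. For necessity we only assume that point transformations preserve scattering amplitudes. For sufficiency we obtain the full off-shell change of variables formula, also for diffeomorphisms containing derivatives.

Thus the criterion of \cite{KY} has to be reversed when it is applied to the graphs of the transformed theory. Their vanishing theorem holds in every scheme \eqref{eq answer} (Corollary~\ref{cor free}). Kinematic subtraction destroys it even for one free field and the transformations \eqref{eq F}, wherever the subtraction points are placed (Theorem~\ref{thm kinematic}).

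We begin in Section~\ref{sec poles} with the algebra which produces \eqref{eq answer}. Section~\ref{sec one loop} treats the free field at one loop. Section~\ref{sec all loops} proves sufficiency, and Section~\ref{sec converse} proves necessity by building an interacting theory around each graph that we wish to test. No path integral is used.

\subsection{Set-up and previous work}\label{sec setup}
We use Euclidean conventions, with finitely many species $\phi^a$ of mass $m>0$. Put $x(p)=p^2+m^2$, and write $x$ also for the operator $-\Delta+m^2$. An action is
\[
S=S_0+V,\qquad S_0=\frac12\sum_a\int\phi^a\,x\phi^a,
\]
where $V$ is a formal series in couplings $g$, without constant term, whose coefficients are local Euclidean invariant polynomial functionals. A \emph{local diffeomorphism} is a series $F=\mathrm{id}+O(g)$ whose coefficients are scalar differential polynomials in the fields. It is a \emph{point transformation} if it contains no derivatives. In \eqref{eq F} the couplings are the $a_j$. We say that $F$ \emph{fixes} the species $\sigma$ if $F^\sigma=\phi^\sigma$.

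Let $P_n$ be the ring of polynomials in the scalar products of $n$ momenta with sum zero, graded by the degree in the momenta. As usual in dimensional regularization, no Gram relations are imposed. A graph has at least one external leg, and each vertex of valence $k$ carries an element of $P_k$. All operations are defined for homogeneous vertex polynomials and extended multilinearly. A connected graph with $\ell$ loops and $E$ internal edges has \emph{degree}
\[
\omega=4\ell-2E+\sum_v\deg v\in2\mathbb Z.
\]
Its Feynman integral $I(\Gamma)$ has propagators $1/x$ and measure $\mu^{2\eps}d^dk/(2\pi)^d$, with $d=4-2\eps$. The measure may be multiplied by any series $1+O(\eps)$, so $\overline{\mathrm{MS}}$ is included. Green functions are sums over Wick pairings with a sign $-1$ for each vertex.

A \emph{subgraph} is a set $\gamma$ of edges each of which lies on a cycle of $\gamma$. Its components are one-particle irreducible (1PI) graphs or isolated vertices. Given polynomial counterterms $C$, with $C$ of a single vertex equal to its polynomial, put
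\[
R(\Gamma)=\sum_{\gamma}I(\Gamma/\gamma;C).
\]
Here each component $\gamma_i$ is contracted to a vertex carrying $C(\gamma_i)$. For 1PI $\Gamma$ we have $R(\Gamma)=\Rb(\Gamma)+C(\Gamma)$, where the \emph{prepared amplitude} $\Rb(\Gamma)$ is the sum over $\gamma\ne\Gamma$. The map $R$ factors over bridges.

We take the following facts from \cite{BM,Co}.
\begin{itemize}
\item[(D1)] $I(\Gamma)$ is a Laurent series in $\eps$ with a pole of order at most $\ell$. It is linear in the integrand and independent of the momentum routing. A loop integral of a polynomial is zero. An integral which converges by power counting, together with all its subintegrals, has no pole.
\item[(D2)] In minimal subtraction the pole part of $\Rb(\Gamma)$ is a polynomial of degree at most $\omega(\Gamma)$.
\end{itemize}

\begin{lemma}\label{lem local}
Let $\Gamma$ be 1PI, and suppose that polynomial counterterms make $R$ finite on all its proper 1PI subgraphs. Then the pole part of $\Rb(\Gamma)$ is a polynomial. Its degree is at most $\omega(\Gamma)$ if $\deg C(\gamma)\le\omega(\gamma)$ for those subgraphs.
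\end{lemma}

\begin{proof}
This is the standard comparison of two schemes. Let $C_0,R_0$ belong to minimal subtraction, extended linearly over Laurent series in each vertex polynomial. Define polynomials $Z$ recursively by $C(\Gamma)=\sum_\gamma C_0(\Gamma/\gamma;Z)$. Contracting in two steps gives $R(\Gamma)=\sum_\gamma R_0(\Gamma/\gamma;Z)$. By induction $Z$ has no pole on proper subgraphs. Now apply (D2) to $\Rb(\Gamma)=\sum_{\gamma\ne\Gamma}(R_0-C_0)(\Gamma/\gamma;Z)$.
\end{proof}

Let $H_n$ be the span of $P_n$ and of the Laurent coefficients of all 1PI integrals with $n$ legs.

\begin{definition}\label{def scheme}
A \emph{scheme} is a family of linear maps $\lambda^j=\lambda^j_{\ell,n,\omega}$, $0\le j\le\ell$, which commute with permutations of the legs. For $j\ge1$ they are arbitrary maps $P_n\to P_n$. The map $\lambda^0:H_n\to P_n$ has finite rank, and it is zero if it is zero on $P_n$. If $\Gamma$ is 1PI with $\ell$ loops, $n$ legs and degree $\omega$, and $\Rb(\Gamma)=f=\sum_{j=0}^\ell f_j\eps^{-j}+O(\eps)$, then
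\[
C(\Gamma)=-Kf,\qquad Kf=\sum_{j=1}^\ell f_j\eps^{-j}+\Lambda f,\qquad \Lambda f=\sum_{j=0}^\ell\lambda^j(f_j).
\]
\end{definition}

The condition on $\lambda^0$ holds whenever it is built from finitely many values and derivatives at finite momenta, or from finitely many compactly supported distributions. Indeed such a functional is determined by its values on polynomials. We do not assume that $K$ is a projection or a Rota--Baxter map, and we allow convergent graphs to be subtracted.

\begin{definition}\label{def invariant}
A scheme is \emph{invariant off shell} if, for every action $S$ and every local diffeomorphism $F$, the renormalized connected Green functions of the species fixed by $F$ are the same for $S$ and $S\circ F$.

It is \emph{invariant on shell} if the amputated functions agree at $\eps=0$ and $x(p_i)=0$ in the following special situation. The map $F$ is a point transformation. We consider the coefficient of one monomial in the couplings, and no graph whose order divides that monomial contributes to a two-point function involving an external species. The external momenta are complex, but in every contributing graph their total at each vertex is real.
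\end{definition}

In this special situation the LSZ reduction is plain amputation and no loop integral has to be continued. So on-shell invariance is a weak form of invariance of the $S$-matrix.

That field redefinitions preserve the $S$-matrix is the equivalence theorem \cite{Ch,KOS}; see \cite{CP} for a recent account. Its diagrammatic mechanism, the cancellation of propagators, is explained in \cite{tHV}. Renormalized versions were proved by Lam and Berg\`ere \cite{Lam,BL} using normal products. In ordinary minimal subtraction it follows from the action principle of Breitenlohner and Maison \cite{BM}, and we claim no novelty for that case. The roles of shift invariance and propagator cancellation in other schemes are stressed in \cite{BCP}. It is also classical that Taylor subtractions of different orders differ by local terms \cite{Zi}. Tyutin \cite{Ty} showed that invariance can be restored in any scheme by finite corrections which depend on the parametrization, and that these corrections are far from unique.

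In the line of \cite{KY}, Balduf \cite{Ba1} treated interacting theories, assuming that tadpoles vanish, and certain transformations with derivatives. In \cite{Ba2} he derived identities among the counterterms of a transformed free field. Mahmoud and Yeats \cite{MY} gave a generating function proof at tree level, and noted that the interaction with renormalization remained subtle. To our knowledge the necessity of \eqref{eq answer}, the list of invariant schemes, and the failure of kinematic schemes for every choice of subtraction points are new.

\section{Identities for pole parts}\label{sec poles}

Put $A_0=\C$. Given numbers $\alpha_{\ell,j}$, put
\[
A_\ell=\operatorname{span}\{\eps^{-j}+\alpha_{\ell,j}:1\le j\le\ell\}\subset\C[\eps^{-1}].
\]
These are exactly the complements of the constants in the space of polynomials in $\eps^{-1}$ of degree at most $\ell$. Call $(A_\ell)$ \emph{multiplicative} if $A_iA_j\subset A_{i+j}$ for all $i,j$.

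\begin{definition}
A scheme is \emph{of minimal type} if there is a multiplicative sequence such that, for all $\ell,n,\omega$ and $1\le j\le\ell$,
\begin{equation}\label{eq minimal}
\lambda^0_{\ell,n,\omega}=0,\qquad \lambda^j_{\ell,n,\omega}(Q)=\alpha_{\ell,j}Q\quad\text{whenever }\deg Q\le\omega.
\end{equation}
It is of minimal type \emph{below $\ell$} if \eqref{eq minimal} holds at all loop orders less than $\ell$, and $A_iA_j\subset A_{i+j}$ for $i+j<\ell$.
\end{definition}

By Lemma~\ref{lem local} and induction, the pole parts in such a scheme have degree at most $\omega$. Hence $-C(\Gamma)$ is the unique element of $P_n\otimes A_\ell$ with the same pole part as $\Rb(\Gamma)$.

\begin{prop}\label{prop list}
The multiplicative sequences are exactly those of the form
\[
A_\ell=\operatorname{span}\{z^k-\rho_\ell\rho_{\ell-1}\cdots\rho_{\ell-k+1}:1\le k\le\ell\},\qquad z=\eps^{-1}+c,
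\]
where $c\in\C$ and $(\rho_\ell)_{\ell\geq1}$ is of one of the following kinds.
\begin{enumerate}
\item[(I)] For some integer $r\ge2$ and some $\rho\in\C$, we have $\rho_{kr}=\rho/k$ for $k\ge1$, and $\rho_\ell=0$ if $r\nmid\ell$.
\item[(II)] $\rho_\ell=y_{\ell-1}/y_\ell$, where $y_0=0$, $y_1=1$, $y_{\ell+1}=\zeta y_\ell-\eta y_{\ell-1}$, and $\zeta,\eta\in\C$ are such that $y_\ell\ne0$ for all $\ell\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(A_\ell)$ be multiplicative and let $z=\eps^{-1}+c$ span $A_1$. There is a unique $\rho_\ell$ with $z-\rho_\ell\in A_\ell$, and $\rho_1=0$. Since $zA_{\ell-1}\subset A_\ell$, the elements $z^k(z-\rho_{\ell-k})$, $0\le k<\ell$, form a basis of $A_\ell$. This gives the displayed form. Conversely, spaces of this form with $\rho_1=0$ satisfy $zA_{\ell-1}\subset A_\ell$. So they are multiplicative if and only if $(z-\rho_i)(z-\rho_j)\in A_{i+j}$ for all $i,j\geq1$, that is,
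\begin{equation}\label{eq rho}
\rho_n\rho_{n-1}-(\rho_i+\rho_j)\rho_n+\rho_i\rho_j=0\qquad(n=i+j).
\end{equation}

The sequences (I) satisfy \eqref{eq rho}, as one sees by asking whether $r$ divides both, one or neither of $i,j$. For (II), the recurrence gives
\begin{align*}
y_{n-2}&=y_iy_{j-1}+y_{i-1}y_j-\zeta y_{i-1}y_{j-1},\\
y_{n-1}&=y_iy_j-\eta y_{i-1}y_{j-1},\\
y_n&=\zeta y_iy_j-\eta(y_iy_{j-1}+y_{i-1}y_j).
\end{align*}
Therefore, for all $\zeta$ and $\eta$,
\begin{equation}\label{eq lucas}
y_{n-2}y_iy_j-y_{n-1}(y_{i-1}y_j+y_iy_{j-1})+y_ny_{i-1}y_{j-1}=0.
\end{equation}
Division by $y_ny_iy_j$ gives \eqref{eq rho}.

Now let $(\rho_\ell)$ solve \eqref{eq rho}, and suppose first that $\rho_2\rho_3\ne0$. Taking $i=2$ shows inductively that $\rho_n\ne0$ for all $n\ge2$. Choose $\zeta,\eta$ with $y_2=1/\rho_2$ and $y_3=1/(\rho_2\rho_3)$. If $n\ge4$ and $\rho_k=y_{k-1}/y_k$ for $k<n$, then comparing \eqref{eq rho} and \eqref{eq lucas} at $i=2$ gives $y_n=y_{n-1}/\rho_n$. So the sequence is of kind (II).

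Suppose finally that $\rho_2\rho_3=0$ and that the sequence is not zero. Let $\rho=\rho_r$ be its first nonzero term. We prove (I) by induction on $n>r$.
\begin{itemize}
\item If $n=kr$, take $i=r$. Then $\rho_n\,k\rho/(k-1)=\rho^2/(k-1)$, so $\rho_n=\rho/k$.
\item If $n=kr+i$ with $2\le i<r$, take this $i$. Then $\rho_n\rho/k=0$.
\item If $n=kr+1$, take $i=2$. Then $\rho_n(\rho/k-\rho_2)=0$. This gives $\rho_n=0$ unless $r=2$ and $k=1$, and in that case $\rho_3=0$ by assumption.\qedhere
\end{itemize}
\end{proof}

So the schemes of minimal type are those with counterterms \eqref{eq answer}.

\section{One-loop amplitudes of a free field}\label{sec one loop}

In this section there is one species, $S=S_0$, and $F$ is given by \eqref{eq F}.

A \emph{kinematic scheme} has $\lambda^j=0$ for $j\ge1$ and $\lambda^0=\Tay$, the Taylor polynomial in the scalar products at a subtraction point depending on $n$. Bose symmetry requires the point to be symmetric, so it is determined by the common value $\sigma_n$ of the $p_i^2$. We assume that it lies below threshold, meaning that the one-loop integrals are analytic there and all partial sums of momenta have square greater than $-4m^2$. BPHZ is the choice $\sigma_n=0$. There are two usual conventions for the order of the Taylor polynomial in the scalar products.
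\begin{itemize}
\item[(A)] Every vertex is counted as having two derivatives. At one loop the order is then $2$ for all graphs.
\item[(B)] The kinematic and massive vertices of \cite{KY} are kept apart, and the order is $\omega/2$.
\end{itemize}

Let $T$ be the one-loop tadpole and $B(s)$ the bubble with $p^2=s$. Up to a constant Laurent series and $O(\eps)$, $B(s)$ equals
\[
L(s)=-\frac1{16\pi^2}\int_0^1\log\left(1+t(1-t)\frac{s}{m^2}\right)dt.
\]
Put $M(s)=(s+m^2)^2L(s)$.

\begin{lemma}\label{lem signs}
For $s>-4m^2$ we have $L''(s)>0$ and $M'''(s)<0$. In particular $M$ agrees at $-m^2$ with its second order Taylor polynomial at $\sigma$ only if $\sigma=-m^2$.
\end{lemma}

\begin{proof}
Up to a constant the logarithm is $\log y$, where $y=s+m^2+\kappa>0$ and $\kappa=m^2/(t(1-t))-m^2>0$. It is strictly concave, and the third derivative of $(y-\kappa)^2\log y$ is $2/y+2\kappa/y^2+2\kappa^2/y^3>0$. The last claim follows from Lagrange's form of the remainder.
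\end{proof}

The Hessian of $S_0\circ F$ is $F'(\phi)(x+U)F'(\phi)$, where
\[
U=\frac{F''(\phi)}{F'(\phi)^2}\,xF(\phi)=2a_1\,x\phi+(6a_2-8a_1^2)\,\phi\,x\phi+2a_1^2\,x(\phi^2)+O(\phi^3).
\]
The one-loop 1PI graphs are generated by half the trace of the logarithm of the Hessian. Varying the two outer factors $F'$ changes this by the trace of a multiplication operator, which is zero by (D1). So the generating functional is
\begin{equation}\label{eq W}
W=\frac12T\int U-\frac14\int U\,B\,U+O(U^3).
\end{equation}
We write $W^{(n)}$ for its $n$-point function, $x_i=x(p_i)$, and $s_P=(\sum_{i\in P}p_i)^2$.

\begin{thm}\label{thm kinematic}
In every kinematic scheme, with either convention, there is an $F$ for which $S_0\circ F$ has a nonzero on-shell amplitude with $3$, $4$ or $6$ legs at one loop.
\end{thm}

\begin{proof}
Suppose that all these amplitudes vanish identically in the $a_j$. One-loop graphs with a single vertex are polynomials of degree at most $\omega$, so they are subtracted completely. In particular the renormalized one-point function is zero, and the renormalized self-energy $\Sigma$ is a multiple of $a_1^2$. The wave function factors can be ignored, because the tree amplitudes vanish on shell. We also use that a symmetric polynomial of degree at most one in the scalar products is constant on shell, whereas $\sum_{|P|=j}s_P^2$ is unbounded there for $2\le j\le n-2$.

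Consider convention (A). Polynomials of degree at most two in the scalar products are subtracted completely, and we omit them.

\emph{Three legs, order $a_1a_2$.} By \eqref{eq W} the coefficient is $-6\sum_ix_i(x_j+x_k)L(p_i^2)$, where $\{i,j,k\}=\{1,2,3\}$. On the line $p_1^2=p_2^2=p_3^2=s$ this is $-36M(s)$. Its subtracted value must vanish at $s=-m^2$, so $\sigma_3=-m^2$ by Lemma~\ref{lem signs}.

\emph{Three legs, order $a_1^3$.} The renormalized $W^{(3)}$ now vanishes at $x_i=0$. The tree vertex $2a_1(x_1+x_2+x_3)$ has to be evaluated at the corrected mass shell $x_i=-\Sigma(-m^2)$. Hence $\Sigma(-m^2)=0$. Since $\Sigma=-2a_1^2(M-\Tay M)$, we get $\sigma_2=-m^2$.

\emph{Four legs, order $a_2^2$.} The coefficient is $-18(x_1+x_2)(x_3+x_4)L(s_{12})$ plus the two other channels. This vanishes on shell, so only its counterterm remains. The on-shell amplitude is
\begin{equation}\label{eq a22}
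36a_2^2(\sigma_4+m^2)^2L''(4\sigma_4/3)\,(s_{12}^2+s_{13}^2+s_{14}^2)+\text{constant}.
\end{equation}
Hence $\sigma_4=-m^2$.

\emph{Four legs, order $a_1^4$.} Omit from \eqref{eq W} the polynomial terms $\frac12T\int U$ and $-\frac14B(-m^2)\int U^2$. What remains is
\[
\widetilde W=-\frac14\int U\,\bigl(L-L(-m^2)\bigr)\,U+O(U^3).
\]
The functions $\widetilde W^{(2)}$ and $\widetilde W^{(3)}$ vanish to third order at $x_i=0$. Since $\sigma_2=\sigma_3=-m^2$, they have no counterterms and do not correct the external legs.

Attaching all trees with on-shell legs amounts to substituting $\phi=F^{-1}(\psi)$ with $x\psi=0$; this is \cite[Theorem 3.5]{KY} in the form given in \cite{Ba1,MY}. The substitution makes $U$ zero, so the unsubtracted contributions of $\widetilde W$ cancel. The amplitude is therefore the restriction of $-\Tay\widetilde W^{(4)}$ to the mass shell.

The subtraction point lies on the mass shell, which is an affine subspace, so we may restrict first. The linear term of $U$ then drops out, and we find
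\[
\widetilde W^{(4)}=-8a_1^4\sum_{k=2}^4\widetilde M(s_{1k}),\qquad \widetilde M(s)=(s+m^2)^2\bigl(L(s)-L(-m^2)\bigr).
\]
The amplitude is thus $4a_1^4\widetilde M''(-4m^2/3)(s_{12}^2+s_{13}^2+s_{14}^2)$ plus a constant. But $\widetilde M''(-m^2)=0$ and $\widetilde M'''=M'''<0$, so $\widetilde M''(-4m^2/3)>0$. This is a contradiction.

Now consider convention (B), with six legs and order $a_ja_k$, where $j+k=6$ and $j,k\ge2$. Apart from graphs with a self-loop, only bubbles contribute, with a set $P$ of $j$ legs at one vertex and $k$ legs at the other. The vertex linear in $a_j$ is $(j+1)!\,a_j(\sum p_i^2+(j+2)m^2)$, the sum being over all its half-edges.

Put $Y_P=\sum_{i\in P}p_i^2$. Up to a nonzero factor and a polynomial of degree one in the scalar products, the bubble with two kinematic vertices is
\[
(Y_P-2m^2)(Y_{P^c}-2m^2)B(s_P).
\]
It is subtracted to order two, and the bubbles with a massive vertex to order at most one. In the unsubtracted sum the coefficient of $B(s_P)$ is $(Y_P+jm^2)(Y_{P^c}+km^2)$, which vanishes on shell. So the on-shell amplitude is a constant plus a nonzero multiple of
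\[
(j\sigma_6-2m^2)(k\sigma_6-2m^2)\,L''(jk\sigma_6/5)\sum_{|P|=j}s_P^2.
\]
The case $(j,k)=(3,3)$ forces $\sigma_6=2m^2/3$. The case $(2,4)$ forces $\sigma_6\in\{m^2,m^2/2\}$. This is again a contradiction.
\end{proof}

For example, take $F=\phi+a_2\phi^3$ and BPHZ with convention (A). By \eqref{eq a22} the transformed free field scatters, with amplitude $\frac{3a_2^2}{40\pi^2}(s_{12}^2+s_{13}^2+s_{14}^2)$ plus a constant.

\section{All loop order results}\label{sec all loops}

\subsection{Cancelling propagators}
The next two lemmas only assume minimal type below a given loop order, because we will need them in that form for the converse.

Let each of $\Gamma_1,\Gamma_2$ be a 1PI graph or a single vertex. Their \emph{join} $\Gamma_1\vee\Gamma_2$ is obtained by gluing a leg of one to a leg of the other and contracting the new edge. The merged vertex carries the product of the two polynomials, with the momentum of the contracted edge eliminated by momentum conservation. Thus $I(\Gamma_1\vee\Gamma_2)=I(\Gamma_1)I(\Gamma_2)$.

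\begin{lemma}\label{lem join}
Let the scheme be of minimal type below $\ell$, and let $\Gamma_1\vee\Gamma_2$ have $k$ loops. If $1\le k\le\ell$, then
\begin{equation}\label{eq join}
\Rb(\Gamma_1\vee\Gamma_2)=R(\Gamma_1)R(\Gamma_2)-C(\Gamma_1)C(\Gamma_2).
\end{equation}
If $k<\ell$, then $C(\Gamma_1\vee\Gamma_2)=C(\Gamma_1)C(\Gamma_2)$.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being the definition. The subgraphs of the join are the pairs $(\gamma_1,\gamma_2)$ of subgraphs. For a proper subgraph, the component through the merged vertex is a join with fewer loops, so its counterterm factors. The corresponding term is $I(\Gamma_1/\gamma_1;C)I(\Gamma_2/\gamma_2;C)$, and summing gives \eqref{eq join}. If $k<\ell$, then $R(\Gamma_1)R(\Gamma_2)$ has no pole and $C(\Gamma_1)C(\Gamma_2)\in P_n\otimes A_k$ by multiplicativity. This identifies the counterterm.
\end{proof}

If $\Gamma_2$ is a vertex with polynomial $Q$, then \eqref{eq join} reads $\Rb(\Gamma_1\vee Q)=Q\Rb(\Gamma_1)$. Taking $Q$ bivalent, we see that a polynomial in the squared momentum of a leg can be pulled out of $\Rb$, and below $\ell$ loops out of $C$.

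For a half-edge $h$ of $\Gamma$, let $\Gamma^h$ be $\Gamma$ with the polynomial at the vertex of $h$ multiplied by $x(p_h)$. This is a sum of two terms, with factors $p_h^2$ and $m^2$, whose degrees differ by two. If $h$ belongs to an internal edge $e$, let $\Gamma/e$ be the contracted graph. We set $\Gamma/e=0$ if $e$ is a self-loop.

\begin{lemma}\label{lem cancel}
Let the scheme be of minimal type below $\ell$. If $\Gamma$ is 1PI with at most $\ell$ loops, then $\Rb(\Gamma^h)=\Rb(\Gamma/e)$. If $\Gamma$ is connected with fewer than $\ell$ loops, then $R(\Gamma^h)=R(\Gamma/e)$.
\end{lemma}

\begin{proof}
We induct on the number of loops. Below $\ell$ loops the counterterm depends only on the prepared amplitude, so the first identity gives $C(\Gamma^h)=C(\Gamma/e)$. We may use this for all components of proper subgraphs. Let $u,v$ be the ends of $e$. There are three kinds of subgraph $\gamma$.
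\begin{enumerate}
\item $e\in\gamma$. The counterterm of the component containing $e$ equals that of its contraction. So the term equals the term of $\gamma/e$ for $\Gamma/e$, and it is zero if $e$ is a self-loop.
\item $e\notin\gamma$, and $u,v$ lie in one component. The factor $x(p_h)$ comes out of the counterterm and cancels the propagator of $e$, which is a self-loop of $\Gamma/\gamma$. The integral over its momentum is the integral of a polynomial, and vanishes.
\item $e\notin\gamma$, and $u,v$ lie in different components. The propagator is again cancelled. The product of the two counterterms is the counterterm of the join, by Lemma~\ref{lem join}. So the term equals the term of the same edge set for $\Gamma/e$.
\end{enumerate}
If $e$ is a self-loop we are done. Otherwise every subgraph $\gamma'$ of $\Gamma/e$ arises exactly once. It comes from $\gamma'\cup e$ by (1) if its edges connect $u$ to $v$ in $\Gamma$, and from $\gamma'$ by (3) if they do not. For 1PI $\Gamma$, proper subgraphs correspond to proper subgraphs. Summing over them gives the first identity, and summing over all subgraphs then gives the second.
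\end{proof}

\subsection{Change of variables}
From here the argument for sufficiency is the classical one \cite{tHV,BM}.

\begin{thm}\label{thm sufficient}
Every scheme of minimal type is invariant off shell.
\end{thm}

\begin{proof}
Put $F_t=\mathrm{id}+t(F-\mathrm{id})$ and $S\circ F_t=S_0+V_t$. The linearization $DF_t=\mathrm{id}+O(g)$ is invertible as a formal series of differential operators. Hence $X=(DF_t)^{-1}(F-\mathrm{id})$ is local, and $X^\sigma=0$ whenever $F$ fixes $\sigma$. The chain rule gives
\[
\partial_tV_t=\sum_a\int X^a\,x\phi^a+\sum_a\int X^a\frac{\delta V_t}{\delta\phi^a}.
\]
At each order in $g$ a Green function is a polynomial in $t$. Its derivative is a sum of graphs with one marked vertex, taken from one of these two sums.

For a vertex from the first sum, let $h$ be the half-edge of the factor $x\phi^a$. It is not an external leg, because $X^a=0$ for the external species. If $h$ lies in a self-loop, the graph renormalizes to zero by Lemma~\ref{lem cancel}. Otherwise $h$ is paired with a half-edge of a vertex of $V_t$, and the same lemma lets us contract this edge. The sum over all such half-edges produces the vertex $X^a\,\delta V_t/\delta\phi^a$. The graph had one more vertex before contraction, so it has the opposite sign to the corresponding graph from the second sum. The derivative is therefore zero.
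\end{proof}

Renormalized correlators $\langle O_1\cdots O_n\rangle$ of composite fields are defined as usual. We add new species $\sigma_i$ with vertices $-g_i\int\sigma_iO_i$, and take the coefficient of $g_1\cdots g_n$ in the amputated function of $\sigma_1,\dots,\sigma_n$. Applying Theorem~\ref{thm sufficient} with $O_i=G(\phi)$, where $G=F^{-1}$, gives
\begin{equation}\label{eq change}
\langle\phi\cdots\phi\rangle_{S\circ F}=\langle G(\phi)\cdots G(\phi)\rangle_S.
\end{equation}
So $S$ and $S\circ F$ differ only in the choice of interpolating field. By the LSZ argument, as in \cite[Section 2]{CP}, they have the same masses and $S$-matrix. For the free field we can be explicit.

\begin{cor}\label{cor free}
Let the scheme be of minimal type, let $F$ be as in \eqref{eq F}, and let $\tau$ be the renormalized one-loop tadpole. Put $\widehat G=\exp(\frac{\tau}{2}\partial_\phi^2)F^{-1}$. For $n\ge3$, and to all loop orders, the connected function of $S_0\circ F$ multiplied by $x_1\cdots x_n$ is
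\[
x_n\,\widehat G'(0)^{n-1}\,\widehat G^{(n-1)}(0),
\]
up to terms with an uncancelled factor $x_i$, $i<n$. In particular all on-shell amplitudes vanish. If $\tau=0$, there are no loop corrections even when one leg is off shell.
\end{cor}

\begin{proof}
The graphs on the right of \eqref{eq change} have one vertex for each leg. The factor $x_i$ is cancelled only if a bridge separates vertex $i$ from all the others. If this happens for every $i<n$, the graph is a star centred at $n$, with self-loops added. A self-loop is the contraction of a bridge leading to a tadpole, so it contributes a factor $\tau$ by Lemma~\ref{lem cancel}. Summing over self-loops replaces $G$ by $\widehat G$.
\end{proof}

In $\overline{\mathrm{MS}}$ we have $\tau=\frac{m^2}{16\pi^2}(\log(m^2/\mu^2)-1)$. So the statement of \cite[Theorem 4.7]{KY} on loop amplitudes with three or more legs holds in this scheme at $\mu^2=m^2/e$. At other scales the tadpoles change the residue of the propagator to $\widehat G'(0)^2$, but they produce no scattering.

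\section{Diffeomorphisms of interacting theories}\label{sec converse}

We now prove the converse. We first show that scattering experiments can isolate a single graph.

\begin{lemma}\label{lem test}
Let the scheme be invariant on shell. Let $\Gamma$ be connected with at least two legs, and let $v$ be a vertex of valence at least three with polynomial $1$. Let $h$ be a half-edge at $v$ which lies in an edge $e$ joining $v$ to another vertex $w$. Then $R(\Gamma^h)=R(\Gamma/e)$ at $\eps=0$, for all real external momenta.
\end{lemma}

\begin{proof}
Attach to each leg a new trivalent vertex with polynomial $1$, and call the result $\Gamma_+$. Introduce one species for each edge and each leg of $\Gamma_+$, and one coupling $g_u$ for each vertex $u$. Let $V=\sum_{u\ne v}g_uV_u$, where $V_u$ is the product of the fields at $u$, differentiated according to the polynomial of $u$. Let $X$ be the product of the fields at $v$ other than $\phi^e$. Let $F$ replace $\phi^e$ by $\phi^e+g_vX$ and fix the other species. This is a point transformation, and
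\[
S\circ F=S+g_v\int X\,x\phi^e+g_vg_w\int X\frac{\delta V_w}{\delta\phi^e}+O(g_v^2).
\]

Consider the coefficient of $\prod_ug_u$ in the amplitude whose external species are the legs of $\Gamma_+$. For $S$ it is zero, since $S$ does not contain $g_v$. For $S\circ F$ the species force the Wick pairings, and the coefficient is $\pm\bigl(R(\Gamma_+^h)-R(\Gamma_+/e)\bigr)$.

The external species come in pairs attached to a common vertex, and there are at least two pairs. A two-point graph of order dividing $\prod_u g_u$ which involved one of them would have that pair as its only legs. By connectedness it would contain every vertex, and hence another pair, which is impossible. So Definition~\ref{def invariant} applies.

Every real $p$ is the sum of two on-shell momenta $p/2\pm q$, with $q\cdot p=0$ and $q^2=-m^2-p^2/4$. For these momenta the coefficient is $\pm\bigl(R(\Gamma^h)-R(\Gamma/e)\bigr)/\prod_ix(p_i)$, and it must vanish.
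\end{proof}

Next we need enough graphs to test. Call a 1PI graph \emph{rooted} if it has exactly one leg, attached to a trivalent vertex which has polynomial $1$ and no self-loop. No momentum flows through such a graph. So at $\ell$ loops its prepared amplitude, taken modulo $O(\eps)$, lies in
\[
\mathcal E=\operatorname{span}\{1,\eps^{-1},\dots,\eps^{-\ell}\}.
\]
Let $\mathcal U_\omega\subset\mathcal E$ be the span of these classes over all rooted graphs with $\ell$ loops and degree $\omega$.

\begin{lemma}\label{lem enough}
Let the scheme be of minimal type below $\ell$. Then $1\in\mathcal U_\omega$ for every even $\omega$, and $\mathcal U_\omega=\mathcal E$ for every even $\omega\ge0$.
\end{lemma}

\begin{proof}
Let $\ell=1$. Take a rooted cycle with $b\ge2$ edges, and put $(k^2)^a$ on one of its bivalent vertices. It has degree $4+2a-2b$, and its value $J_{a,b}$ is
\[
(m^2)^{a-b+d/2}\,\frac{\Gamma(a+d/2)\,\Gamma(b-a-d/2)}{\Gamma(d/2)\,\Gamma(b)}
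\]
times a unit of $\C[[\eps]]$ independent of $a,b$. For negative degree this is finite and nonzero. For nonnegative degree it has a simple pole, and
\begin{equation}\label{eq ibp}
b\,J_{a+1,b+1}-(a+2)J_{a,b}=-\eps J_{a,b}
\end{equation}
is finite and nonzero. Both graphs on the left have the same degree. This settles $\ell=1$.

Let $\ell\ge2$. A rooted graph $\gamma$ then has an edge $e$ which does not meet the root. Choose a half-edge $h$ of $e$, and let $\gamma'$ be $\gamma$ with an extra factor $p_h^2$ at the vertex of $h$. By Lemma~\ref{lem cancel},
\[
m^2\Rb(\gamma)=\Rb(\gamma/e)-\Rb(\gamma').
\]
The graphs on the right are rooted and their degree is larger by two. Hence $\mathcal U_\omega\subset\mathcal U_{\omega+2}$.

Join $\ell$ cycles, each with at least three edges and all polynomials $1$, away from the root. Every even degree $\omega\le-2\ell$ is obtained in this way. All subgraphs converge, so their counterterms vanish, and the value is finite and positive. Thus $1\in\mathcal U_\omega$ for all $\omega$.

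It remains to find poles of each order $1,\dots,\ell$ in $\mathcal U_0$. For every $r\ge1$ there is a rooted $r$-loop graph $\Pi_r$ of degree zero which has no subdivergence and has a simple pole.
\begin{itemize}
\item For $r=1$ take the cycle with two edges.
\item For $r=2$ join two trivalent vertices by three paths of two edges each, and make one middle vertex the root. At one of the two end vertices put $k^2l^2-(k\cdot l)^2$, where $k,l$ are two of its momenta. Each one-loop subintegral has degree $4+2-8<0$. The integrand is nonnegative and logarithmically divergent overall, so there is a simple pole.
\item For $r\ge3$ take the wheel with $r$ spokes, which is primitive with positive period \cite{BEK}. Insert the root in an edge, and put $k^2$ at one end of that edge, where $k$ is its momentum. Since $k^2/x(k)^2=1/x(k)-m^2/x(k)^2$, this changes neither the power counting nor the pole.
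\end{itemize}
For $r\le\ell$ we have $\Rb(\Pi_r)=I(\Pi_r)$. For $1\le j\le\ell$, join a chain of $j-1$ bubbles to the leg of $\Pi_{\ell-j+1}$. The result is rooted, with $\ell$ loops and degree zero. By Lemma~\ref{lem join} its prepared amplitude has a pole of order exactly $j$.
\end{proof}

\begin{thm}\label{thm main}
For a scheme the following are equivalent.
\begin{enumerate}
\item[(a)] It is invariant on shell under point transformations.
\item[(b)] It is invariant off shell under all local diffeomorphisms.
\item[(c)] It is of minimal type. Its counterterms are then given by \eqref{eq answer}, with $(\rho_\ell)$ of kind \textup{(I)} or \textup{(II)}.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm sufficient} shows that (c) implies (b). Assume (b), and let $p+iq$ be momenta as in Definition~\ref{def invariant}. Along the line $p+tq$ no denominator depends on $t$, so the amplitudes are polynomials in $t$. They agree for real $t$, hence for $t=i$. This gives (a).

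Assume (a), and assume inductively that the scheme is of minimal type below $\ell$. This is vacuous for $\ell=1$. Write $\Lambda_{n,\omega}$ for the map $\Lambda$ at $\ell$ loops. If $\Rb(\Gamma)=f$, then $R(\Gamma)=f_0-\Lambda_{n,\omega}f$ at $\eps=0$. We apply Lemma~\ref{lem test} three times, always with $v$ the root of a rooted graph.

\emph{Step 1: subtraction commutes with polynomials.} Let $\gamma$ be rooted with $\ell$ loops, degree $\omega$ and prepared amplitude $f$. Let $Q\in P_n$ be homogeneous of degree $q$, with $n\ge2$. Glue the leg $h$ of $\gamma$ to a vertex with $n$ further legs, whose polynomial is homogeneous and reduces to $Q$ at $p_h=0$. Call the result $\Gamma$ and the new edge $e$.

The part of $\gamma^h$ containing $p_h^2$ has prepared amplitude $p_h^2f=0$. Hence $R(\gamma^h)=m^2R(\gamma)$ and $R(\Gamma^h)=QR(\gamma)$. On the other hand $\Gamma/e$ is 1PI of degree $\omega+q$, with prepared amplitude $Qf$ by Lemma~\ref{lem join}. So Lemma~\ref{lem test} gives
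\begin{equation}\label{eq step1}
\Lambda_{n,\omega+q}(Qf)=Q\,\Lambda_{1,\omega}(f)\qquad(f\in\mathcal U_\omega).
\end{equation}
For $n=1$ this holds by linearity.

\emph{Step 2: subtraction does not depend on the degree.} Take the same $\gamma$, and now let $h$ be a half-edge at the root which lies in an internal edge $e$. Let $f'$ be the prepared amplitude of $\gamma$ with the factor $p_h^2$ inserted. By Lemma~\ref{lem cancel}, $\Rb(\gamma/e)=f'+m^2f$. Both of these graphs have degree $\omega+2$. Glue the leg of $\gamma$ to a trivalent vertex with polynomial $1$ and apply Lemma~\ref{lem test}. We obtain
\[
\Lambda_{1,\omega+2}(f')+m^2\Lambda_{1,\omega}(f)=\Lambda_{1,\omega+2}(f'+m^2f).
\]
Hence $\Lambda_{1,\omega}=\Lambda_{1,\omega+2}$ on $\mathcal U_\omega$.

By Lemma~\ref{lem enough}, the number $\alpha=\Lambda_{1,\omega}(1)$ is therefore the same for all $\omega$. For $j\geq1$, the number $\alpha_{\ell,j}=\Lambda_{1,\omega}(\eps^{-j})$ is the same for all $\omega\ge0$. Now \eqref{eq step1} says that
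\[
\lambda^0_{\ell,n,\omega}(Q)=\alpha Q\quad\text{for all }Q\in P_n,\qquad
\lambda^j_{\ell,n,\omega}(Q)=\alpha_{\ell,j}Q\quad\text{for }\deg Q\le\omega.
\]
Since $\lambda^0$ has finite rank and $P_2$ is infinite dimensional, $\alpha=0$. So $\lambda^0$ vanishes on polynomials, and hence is zero. This proves \eqref{eq minimal} at $\ell$ loops.

\emph{Step 3: multiplicativity.} Let $\gamma_1,\gamma_2$ be rooted of degree zero, with $i,j\ge1$ loops and $i+j=\ell$. Add two legs at the root of $\gamma_2$, which changes neither its value nor its counterterm. Glue the original legs of $\gamma_1$ and $\gamma_2$ into an edge $e$, and let $h$ be its half-edge in $\gamma_1$. Call the result $\Gamma$.

As in Step 1, $R(\Gamma^h)=R(\gamma_1)R(\gamma_2)$. Put $C_{12}=C(\gamma_1)C(\gamma_2)\in\C[\eps^{-1}]$. By \eqref{eq join} and $\lambda^0=0$,
\[
R(\Gamma/e)=R(\gamma_1)R(\gamma_2)-C_{12}+KC_{12}.
\]
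The difference $KC_{12}-C_{12}$ is independent of $\eps$, and Lemma~\ref{lem test} shows that it is zero. Thus $C_{12}\in A_\ell$. By Lemma~\ref{lem enough}, applied at $i$ and at $j$ loops, the counterterms $C(\gamma_1)$ span $A_i$ and the $C(\gamma_2)$ span $A_j$. Hence $A_iA_j\subset A_\ell$.

The scheme is now of minimal type below $\ell+1$, which completes the induction. The explicit form is Proposition~\ref{prop list}.
\end{proof}

\begin{cor}\label{cor final}
\begin{enumerate}
\item No scheme whose counterterms depend on the finite part of an amplitude is invariant on shell.
\item If the maps $\lambda^j$ do not depend on the loop order, then the scheme is invariant if and only if it is minimal subtraction in the regulator $\eps/(1+c\eps)$ for some $c$.
\item No invariant scheme sets all divergent tadpole graphs to zero.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim is $\lambda^0=0$. For the second, $\alpha_{\ell,1}=c-\rho_\ell$ is independent of $\ell$ and $\rho_1=0$, so $\rho=0$. For the third, the combination \eqref{eq ibp} of two divergent tadpoles is finite and nonzero, so it is not subtracted.
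\end{proof}

\section{Conclusion}
We have proved the following.
\begin{itemize}
\item[1.] Among the schemes of Definition~\ref{def scheme}, diffeomorphism invariance singles out minimal subtraction and the deformations \eqref{eq answer}. Apart from the normalization of the measure, these have at most three continuous parameters.
\item[2.] Invariance of scattering under point transformations already forces the off-shell change of variables formula for all local diffeomorphisms, to all loop orders.
\item[3.] The cancellations found by Kreimer and Yeats survive renormalization in these schemes, whether or not tadpoles vanish. They do not survive kinematic subtraction of the individual graphs.
\end{itemize}
The converse in Theorem~\ref{thm main} uses several species, derivative couplings and mass insertions, and it treats the scalar products as independent. Theorem~\ref{thm kinematic} needs none of this. We have not classified counterterms containing positive powers of $\eps$, beyond those absorbed in the measure, and we have not considered massless fields. Some restriction on schemes is unavoidable: if finite counterterms may be adjusted separately for each action, then \cite{Ty} shows that there is no such rigidity.

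\end{document}
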